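\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A rigidity criterion for semiconvex entire solutions\\ of all Hessian quotient equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a smooth admissible semiconvex entire solution of
$\sigma_k(D^2u)/\sigma_l(D^2u)=1$, where $0\le l<k\le n$ are arbitrary.
We show that $u$ is quadratic unless $u/|x|^2$, $Du/|x|$ and the $k$th
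Hessian eigenvalue are simultaneously small on a part of the gradient graph
that has positive density at all large scales. This contains the known
theorem for $k-l\le2$. For $k-l\ge3$, where interior estimates fail, it gives
rigidity as soon as $|Du|$ grows linearly in $k$ directions, or $u$ lies above
an admissible, possibly indefinite, quadratic polynomial.
\end{abstract}

\section{Introduction}

Write $\sigma_j$ for the $j$th elementary symmetric polynomial and
$\Gamma_k^n=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\R^n$ for the G{\aa}rding
cone. Both are applied to a symmetric matrix through its eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$, and a function is \emph{admissible} if its
Hessian lies in $\Gamma_k^n$. For $0\le l<k\le n$ and $K\ge0$ we study smooth
solutions of
\begin{equation}\label{eq:main}
 D^2u\in\Gamma_k^n,\qquad
 \frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=1,\qquad
 D^2u\ge-KI\qquad\text{in }\R^n .
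\end{equation}

The model result is the J\"orgens--Calabi--Pogorelov theorem
\cite{Jorgens,Calabi,Pogorelov}, by which $u$ is quadratic when $(k,l)=(n,0)$.
Chang--Yuan \cite{CY} treated almost convex solutions of $\sigma_2=1$ and
conjectured rigidity for semiconvex solutions of $\sigma_k=1$. Warren's
examples \cite{Warren} show that admissibility by itself is not enough.
Shankar--Yuan \cite{SY} proved the conjecture for $k=2$, and Lu--Sroka
\cite{LS} deduced the case $(k,l)=(2,1)$. Recently Qiu--Yan--Zhou--Zhu
\cite{QYZZ} proved that every solution of \eqref{eq:main} is quadratic when
$k-l\le2$. They rely on the uniform ellipticity of the Legendre transformed
equation and a concavity inequality, both from Dong--Zhang \cite{DZ}, and on
the interior estimates of Qiu--Yan \cite{QY}.

When $k-l\ge3$ the transformed equation degenerates, and there are singular
solutions of Pogorelov type. The rigidity theorems we know in this range
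assume convexity or positive quadratic growth. Convex solutions are treated by
Zhou--Zhu \cite{ZZ} for $l=0$ and by Cao--Jiang \cite{CJ} for $k=n$. Under the
condition $u\ge a|x|^2-b$ with $a>0$, the equation $\sigma_k=1$ was studied by
Bao--Chen--Guan--Ji \cite{BCGJ} for convex solutions, by Zhang \cite{Zhang}
for semiconvex ones, and by Wang \cite{Wang} and Hu--Jiao \cite{HJ} for
admissible ones. For related results on quotients and on quotients of sums see
\cite{LW,RT}. Convexity and positive quadratic growth both exclude the
quadratic solutions with indefinite Hessian.

Here we give a necessary and sufficient condition for rigidity, valid for
every pair $(k,l)$. For an admissible quadratic form $q$ and $\delta>0$, put
\[
 \mathcal E(q,\delta)=\bigl\{x:\ q(x)>0,\quad
 |u(x)|+|x||Du(x)|<\delta|x|^2,\quad\lambda_k(D^2u(x))<\delta\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $0\le l<k\le n$ and let $u\in C^\infty(\R^n)$ satisfy \eqref{eq:main}.
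Then $u$ is a quadratic polynomial if and only if
\begin{equation}\label{eq:density}
 \liminf_{R\to\infty}R^{-n}\int_{\mathcal E(q,\delta)\cap B_R}
 \sqrt{\det\bigl(I+(D^2u)^2\bigr)}\,dx=0
\end{equation}
for some admissible quadratic form $q$ and some $\delta>0$.
\end{theorem}

The integral is the volume of the gradient graph over
$\mathcal E(q,\delta)\cap B_R$. Condition \eqref{eq:density} concerns one cone
and one sequence of radii. It imposes no upper bound on $u$, and it does not
make the transformed equation uniformly elliptic.

\begin{corollary}\label{cor:main}
A smooth solution of \eqref{eq:main} is quadratic in each of the following
cases.
\begin{enumerate}
\item[(i)] $k-l\le2$.
\item[(ii)] For some admissible quadratic form $q$ and some $\delta,C>0$,
\[
 |u(x)|+|Du(x)|^2\ge q(x)-C\qquad\text{wherever }\lambda_k(D^2u(x))<\delta .
\]
\end{enumerate}
In particular, for all $k$ and $l$, it is quadratic if $u\ge q-C$, or if
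$|Du|\ge c\,(x_1^2+\dots+x_k^2)^{1/2}-C$ with $c>0$.
\end{corollary}

Part (i) is the theorem of \cite{QYZZ}; our proof does not use the estimates
of \cite{DZ,QY}. Every quadratic solution satisfies both of the last two
growth conditions, the second after a rotation. We do not settle the
Chang--Yuan conjecture for $3\le k<n$: the theorem reduces it, and its
analogue for quotients, to \eqref{eq:density}. The scenario left open is that
$u$ behaves at infinity as Pogorelov's example does near its singular set,
where $u$, $Du$ and $\lambda_k$ all tend to zero.

As in \cite{CY,SY}, we work with $w=(u+\kappa|x|^2/2)^*$, where $\kappa=K+1$.
From \cite{QYZZ} we take the polynomial form of the transformed equation, the
induction on $k$ through blow-downs that split, and the final use of Savin's
theorem \cite{Savin}. The new problem is to find a split or quadratic
blow-down without uniform ellipticity. This takes three steps.

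\medskip\noindent\textit{1. Regular points.}
The transformed equation is elliptic wherever $\lambda_k>0$, even if some
eigenvalues of $D^2u$ are infinite. The remaining matrices form the common
zero set of two null Lagrangians. Hence nondegeneracy on a set of positive
measure survives passage to a limit. If the Hessian of the limit is singular
on such a set, the limit splits off a line.

\medskip\noindent\textit{2. Passing to the homogeneous equation.}
Suppose that no blow-down splits or is quadratic. We compare a blow-down with
its mollification, or with a solution of lower order, and obtain a
supersolution of $\sigma_k=0$ carried by the singular set. This is a viscosity
substitute for the Pogorelov estimate of Chou--Wang \cite{CW}.

\medskip\noindent\textit{3. Localization in the gradient.}
For the equation $\sigma_k=0$, a cutoff in the gradient variable costs only
$O(\lambda_k^2)$. Condition \eqref{eq:density} and the
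Alexandrov--Bakelman--Pucci inequality then produce a set of positive measure
to which Step 1 applies, and we reach a contradiction.

\medskip
Section~\ref{sec:prelim} contains algebraic preliminaries and two standard
tools. Step 1 occupies Section~\ref{sec:transformed}.
Section~\ref{sec:contact} proves the measure estimate used in both remaining
steps, which are carried out in Sections~\ref{sec:reduction}
and~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We fix $K$, $\kappa=K+1$ and $d=k-l$. The induction lowers $n$ and $k$ and
keeps $d$, so from now on $k<d$ is allowed. We set $\sigma_0=1$, and
$\sigma_j=0$ if $j$ is negative or exceeds the number of variables. We write
$\rho_j=\sigma_j/\sigma_{j-1}$, and $(\lambda|i)$ for $\lambda$ with its $i$th
entry deleted.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(i)] On $\Gamma_k^n$ we have $\rho_1>\dots>\rho_{k+1}$. For
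$0\le i<j\le k$, the matrix function $(\sigma_j/\sigma_i)^{1/(j-i)}$ is
concave there and has positive definite derivative.
\item[(ii)] The restriction of a matrix in $\Gamma_k^n$ to a hyperplane lies
in $\Gamma_{k-1}^{n-1}$.
\item[(iii)] On $\Gamma_k^n$ we have $\lambda_k+\dots+\lambda_n>0$, and
$|\sigma_j|\le C(n)\lambda_k^{j-k+1}\sigma_{k-1}$ for $j\ge k$.
\item[(iv)] A real vector with $\sigma_j=\sigma_{j+1}=0$, $j\ge1$, has fewer
than $j$ nonzero entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are classical; see \cite{CNS,Spruck}. By (ii),
$\lambda_k+\dots+\lambda_n>0$, so $|\lambda_i|\le n\lambda_k$ for $i\ge k$.
Also $\sigma_{k-1}\ge\lambda_1\sigma_{k-2}(\lambda|1)\ge\dots\ge
\lambda_1\cdots\lambda_{k-1}$. This gives (iii). Part (iv) holds because the
real-rooted polynomial $\prod(1+t\lambda_i)$ cannot have two consecutive zero
coefficients below its degree.
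\end{proof}

Put $P_j=\sigma_j-\sigma_{j-d}$ and
$\Theta=\Theta_k^n=\{P_1\ge0,\dots,P_k\ge0\}$. By Maclaurin's inequalities and
Lemma~\ref{lem:cone}(i),
\[
 \Theta=\{\lambda\in\Gamma_k^n:\sigma_k\ge\sigma_{k-d}\}\quad\text{if }k\ge d,
 \qquad \Theta=\overline{\Gamma_k^n}\quad\text{if }k<d .
\]
Thus $\Theta$ is closed and convex, and
$\Theta+\overline{\Gamma_k^n}\subset\Theta$. Moreover $P_k=0$ on its boundary
and $P_1,\dots,P_k>0$ in its interior. In the spirit of \cite{HL,ZZ}, define
\[
 f(A)=f_{n,k}(A)=\max\{t:A-tI\in\Theta\},\qquad
 f_0(A)=\max\{t:A-tI\in\overline{\Gamma_k^n}\}.
\]
Then $f$ is concave, nondecreasing and Lipschitz, $f\le f_0$, and
$f(A+A')\ge f(A)+f_0(A')$. Since $f_0$ is the case $d>k$ of $f$, every
statement about $f$ applies to $f_0$.

\begin{lemma}\label{lem:extend}
As a function of the eigenvalues, $f$ extends to a continuous nondecreasing
map $(-\infty,\infty]^n\to(-\infty,\infty]$, and
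$f_{n,k}(\infty,\eta)=f_{n-1,k-1}(\eta)$, where $f_{n-1,0}=\infty$.
\end{lemma}

\begin{proof}
We have $P_j(t,\eta)=tP_{j-1}(\eta)+P_j(\eta)$. If $(t,\eta)\in\Theta_k^n$,
the same holds for all larger $t$, so $\eta\in\Theta_{k-1}^{n-1}$. If $\eta$
is interior to $\Theta_{k-1}^{n-1}$, then $(t,\eta)\in\Theta_k^n$ for large
$t$. Hence $f_{n,k}(t,\eta)\uparrow f_{n-1,k-1}(\eta)$ as $t\to\infty$.
The extension by monotone limits is continuous because $f$ is nondecreasing
and Lipschitz.
\end{proof}

The next lemma is the reason for passing to the homogeneous equation: the
parameter $L$ is allowed to be positive only for $f_0$.

\begin{lemma}\label{lem:perturb}
Let $Q\in\Gamma_k^n$, $\beta\in\R$ and $L\ge0$. There are $\delta_0,s_0>0$
with the following property. If $0<s<s_0$, $A\in\Theta$, $A\ge-KI$ and
$\lambda_k(A)\le2\delta_0$, then
\begin{equation}\label{eq:Atilde}
 \tilde A=A_1(I+2sLA_1)^{-1}+sQ,\qquad A_1=(1-s\beta)A,
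\end{equation}
satisfies $f_0(\tilde A)\ge\delta_0s$. If $L=0$, then also
$f(\tilde A)\ge\delta_0s$.
\end{lemma}

\begin{proof}
The constants below do not depend on $\delta_0\le1$, and $s_0$ is chosen last.
Since $f_0(Q)>0$, it suffices to bound $f_0(\tilde A-sQ)$, respectively
$f(A_1)$, from below by $-Cs\delta_0$.

For the first bound we may assume $\tau=2sL>0$. Put
$\varepsilon=C_1\tau\delta_0^2$ and
$\mu=\lambda(A_1+\varepsilon I)\in\Gamma_k^n$. Then $\mu_k\le3\delta_0$, and
$\rho_k(\mu)\ge c\varepsilon$ by concavity and homogeneity. For
$0\le t\le\tau$ let $\mu^t_i=\mu_i/(1+t\mu_i)$. Taking the coefficient of
$z^k$ in $\prod(1+(t+z)\mu_i)$ and using Lemma~\ref{lem:cone}(iii), we get
\[
 \sigma_k(\mu^t)\prod_i(1+t\mu_i)=\sum_{j\ge k}\binom jk t^{j-k}\sigma_j(\mu)
 \ge\sigma_{k-1}(\mu)\,(c\varepsilon-C\tau\delta_0^2)>0
\]
if $C_1$ is large. So the path $\mu^t$ stays in $\Gamma_k^n$. The function
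$x/(1+\tau x)$ is $4$-Lipschitz for $\tau x\ge-1/2$, and therefore
$f_0(\tilde A-sQ)\ge-4\varepsilon$.

For the second bound we may assume $k\ge d$. Since $\rho_k(A)\le C\delta_0$,
for every $\varepsilon>0$ we have
$\rho_k(A+\varepsilon I)\ge(1+c\varepsilon/\delta_0)\rho_k(A)$. The other
factors of $\sigma_k/\sigma_{k-d}=\rho_k\cdots\rho_{k-d+1}$ are nondecreasing.
At $(1-s\beta)(A+\varepsilon I)$ this quotient is thus at least
$(1-s\beta)^d(1+c\varepsilon/\delta_0)$, which is at least $1$ for
$\varepsilon=Cs\delta_0$. Hence $f(A_1)\ge-2\varepsilon$.
\end{proof}

We use the Alexandrov--Bakelman--Pucci inequality in the following form; see
\cite[Chapter~3]{CC} and \cite[Lemma~A.3]{CIL}.

\begin{lemma}\label{lem:abp}
Let $O$ be bounded and open, let $h$ be semiconvex near $\overline O$, and
suppose that $\max_{\overline O}h\ge\max_{\partial O}h+2\gamma$ with
$\gamma>0$. Let $E\subset O$ be the set where $h\ge\max_{\overline O}h-\gamma$,
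$h$ is twice differentiable, and $D^2h\le0$. Then
$\int_E|\det D^2h|\ge|B_{\gamma/\diam O}|$.
\end{lemma}

It has the following standard consequence.
\begin{itemize}
\item[(J)] Let $W_j\in C^{1,1}$ converge locally uniformly to $W$, with
$D^2W_j$ almost everywhere in a compact set $\mathcal K\subset\Sym(n)$.
If $\varphi\in C^2$ touches $W$ from above (below) at $y$, then
$D^2\varphi(y)\ge M$ (respectively $\le M$) for some $M\in\mathcal K$.
\end{itemize}
We also need Savin's small perturbation theorem \cite{Savin}.

\begin{lemma}\label{lem:savin}
Let $H:\Sym(n)\to\R$ be Lipschitz, nondecreasing, and smooth near $0$, with
$H(0)=0$ and $DH(0)>0$. For every $\varepsilon>0$ there is $c>0$ such that
each viscosity solution of $H(D^2v)=0$ in $B_1$ with $|v|\le c$ satisfies
$\|v\|_{C^{2,1/2}(B_{1/2})}\le\varepsilon$.
\end{lemma}

\section{The transformed equation}\label{sec:transformed}

For a matrix $M\ge0$ with eigenvalues $m_1\le\dots\le m_n$, put
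\[
 \Lambda_i(M)=m_i^{-1}-\kappa\in(-\kappa,\infty],\qquad
 F(M)=f(\Lambda(M)),\qquad F_0(M)=f_0(\Lambda(M)).
\]
These functions are continuous and nonincreasing in $M$. Let
$\Sigma=\{0\le M\le I:F(M)=0\}$. We denote by $\W=\W_{n,k}$ the class of
$C^{1,1}$ functions $W$ on $\R^n$ with $D^2W\in\Sigma$ almost everywhere.
A $C^{1,1}$ function is a \emph{subsolution} if $0\le D^2W\le I$ and
$F(D^2W)\ge0$ almost everywhere. By (J), both classes are closed under locally
uniform limits, and the defining conditions hold at every point of twice
differentiability. Such limits are also limits in $C^1_{\rm loc}$.

With $W^*$ the Legendre transform, we attach to $W$ the functions
\begin{equation}\label{eq:XYU}
 X=DW(y),\qquad Y=y-\kappa X,\qquad U(x)=W^*(x)-\tfrac\kappa2|x|^2 .
\end{equation}
Although $U$ may take the value $+\infty$, the function
$U(X)=X\cdot y-W-\kappa|X|^2/2$ is locally Lipschitz in $y$, with differential
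$Y\cdot dX$. If $u$ satisfies \eqref{eq:main}, then $w=(u+\kappa|x|^2/2)^*$
belongs to $\W$, and for it $U=u$, $Y=Du(X)$ and
$\Lambda(D^2w)=\lambda(D^2u(X))$.

Following \cite{QYZZ}, define polynomials $T_j$ by
$\det(M+t(I-\kappa M))=\sum_jT_j(M)t^j$, and put $T=T_k-T_{k-d}$.
If $M=0_r\oplus M_+$ with $M_+>0$, and $\eta=M_+^{-1}-\kappa I$, then
\begin{equation}\label{eq:Tj}
 T_j(M)=\det M_+\ \sigma_{j-r}(\eta).
\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $M\ge0$ and $F(M)=0$. Then $T(M)=0$, $T_k(M)\ge0$ and
$0\le\Lambda_k(M)<\infty$.
\begin{enumerate}
\item[(i)] If $\Lambda_k(M)=0$, then $\Lambda_k=\dots=\Lambda_n=0$ and
$T_k(M)=T_{k+1}(M)=0$.
\item[(ii)] If $\Lambda_k(M)>0$, then $T_k(M)>0$ or $T_{k+1}(M)<0$. Moreover
$DT(M)$ is negative definite, and $F$ and $T$ have the same sign on
nonnegative matrices near $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extend}, $p=k-r\ge1$ and $\eta\in\partial\Theta_p^{n-r}$.
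We identify $\eta$ with its ordered spectrum, so that $\Lambda_k=\eta_p$.
The first assertions and (i) follow from \eqref{eq:Tj} and
Lemma~\ref{lem:cone}(iii).

Let $\eta_p>0$. Since $P_p(\eta)=0$, the derivative of $T$ with respect to a
zero eigenvalue of $M$ is $\det M_+\,P_{p+1}(\eta)$. The derivative with
respect to the eigenvalue $(\eta_i+\kappa)^{-1}$ is
$-\det M_+\,(\eta_i+\kappa)^2\partial_iP_p(\eta)$. We claim that
\begin{equation}\label{eq:signs}
 \partial_iP_p(\eta)>0\quad\text{for all }i,\qquad P_{p+1}(\eta)<0 .
\end{equation}
If $p\ge d$, then $\eta\in\Gamma_p^{n-r}$, so $T_k(M)>0$. In this case
$\partial_iP_p=\sigma_{p-d}\,\partial_i(\sigma_p/\sigma_{p-d})$ and
$P_{p+1}=\sigma_p(\rho_{p+1}-\rho_{p+1-d})$, and
Lemma~\ref{lem:cone}(i) gives \eqref{eq:signs}.
If $p<d$, then $\sigma_p(\eta)=0$, so $\eta$ has at least $p+1$ nonzero
entries. If the nonnegative number $\partial_iP_p=\sigma_{p-1}(\eta|i)$
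vanished, so would $\sigma_p(\eta|i)$, contrary to Lemma~\ref{lem:cone}(iv).
It follows that
\[
 (p+1)\sigma_{p+1}=\sigma_1\sigma_p-\sum_i\eta_i^2\sigma_{p-1}(\eta|i)<0 .
\]
Thus $T_{k+1}(M)<0$ and $P_{p+1}\le\sigma_{p+1}<0$. This proves
\eqref{eq:signs}, and hence $DT(M)<0$.

Finally, let $N\ge0$ be near $M$ and put $t=F(N)$, $N_t=N(I-tN)^{-1}$. Then
$\Lambda_i(N_t)=\Lambda_i(N)-t$, so $F(N_t)=0$ and $T(N_t)=0$. If $t\ne0$, the
matrix $N_t-N$ is small, nonzero and semidefinite with the sign of $t$.
As $DT<0$ near $M$, $T(N)$ has the sign of $t$.
\end{proof}

\begin{lemma}\label{lem:compare}
For every $\delta>0$ there is $C$ such that $|M-M'|\le Cs$ whenever $s\ge0$,
$0\le M,M'\le2I$ and
\[
 F(M)\ge0\ge F(M'),\qquad M'\le M+sI,\qquad
 \max\{\Lambda_k(M),\Lambda_k(M')\}\ge\delta .
\]
\end{lemma}

\begin{proof}
Otherwise there are such triples with $|M_j-M_j'|>js_j$. Then $s_j\to0$, and
we may assume $M_j\to M$ and $M_j'\to M'\le M$. By monotonicity $F=0$, and
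hence $T=0$, on the segment from $M'$ to $M$. Also $\Lambda_k(M')\ge\delta$,
so $DT(M')<0$ and $M=M'$. For large $j$, Lemma~\ref{lem:elliptic}(ii) now
gives $T(M_j)\ge0\ge T(M_j')$. Hence $a_j:(M_j-M_j')\le0$ for some matrices
$a_j\to-DT(M)>0$. Together with $M_j-M_j'\ge-s_jI$, this gives
$|M_j-M_j'|\le Cs_j$, a contradiction.
\end{proof}

We call $y$ a \emph{regular point} of $W\in\W$ if $W$ is twice differentiable
at $y$ and $\Lambda_k(D^2W(y))>0$. The matrix $D^2W(y)$ may be singular.

\begin{lemma}\label{lem:regular}
Let $W\in\W$.
\begin{enumerate}
\item[(i)] The regular points form an open set on which $W$ is analytic. If
$W_j\to W$ in $\W$, then the convergence is in $C^2$ near each regular point.
\item[(ii)] Let $V$ be a convex $C^2$ solution of $F(D^2V)=0$ near $y_0$, with
$D^2V(y_0)\le I$ and $\Lambda_k(D^2V(y_0))>0$. If $W-V$ has a local extremum
at $y_0$, it is constant near $y_0$.
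\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M_0$ be the Hessian at a regular point $y_0$. Let $\Sigma_0$ be the
zero set of $T$ in a small closed ball about $M_0$ in $\Sym(n)$. We check that
no two elements of $\Sigma\cup\Sigma_0$ are strictly ordered. Within $\Sigma$
this follows from $f(A+tI)=f(A)+t$, and within $\Sigma_0$ from $DT<0$. Let
$N\in\Sigma_0$ and $M\in\Sigma$. If $N>M$, then $F(N)<0=T(N)$, contrary to
Lemma~\ref{lem:elliptic}(ii). If $N<M$, let $N'$ be the positive part of
$N+tI$ for small $t>0$. Its ordered eigenvalues do not exceed those of $M$, so
$F(N')\ge0$. But $N'>N$ is near $M_0$, so $T(N')<0$, again a contradiction.

Consequently the Lipschitz nondecreasing operator
\[
 H(N)=\min_{M\in\Sigma\cup\Sigma_0}\lambda_1(N-M)
\]
vanishes on $\Sigma\cup\Sigma_0$. By (J), every element of $\W$ is a viscosity
solution of $H=0$. Since $H(N+tI)=H(N)+t$, the implicit function theorem shows
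that $H$ is smooth near $M_0$, with $DH(M_0)>0$. Subtract the quadratic Taylor
polynomial of $W$ at $y_0$, rescale a small ball, and apply
Lemma~\ref{lem:savin} to $H(M_0+\cdot)$. We obtain uniform $C^{2,1/2}$ bounds
near $y_0$ for $W$ and, for large $j$, for $W_j$, with Hessians close to
$M_0$. Analyticity follows from the elliptic equation $T(D^2W)=0$.

(ii) Apply Lemma~\ref{lem:compare} to $D^2W$ and $D^2V$ in both orders. Almost
everywhere near $y_0$, the positive and negative parts of $D^2(W-V)$ have
uniformly comparable norms. By (J), $W-V$ satisfies both Pucci inequalities in
the viscosity sense, and the strong maximum principle \cite[Chapter~4]{CC}
applies.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $\Psi_j$ be convex $C^{1,1}$ functions converging locally uniformly to
$W\in\W$, and suppose that the distance from $D^2\Psi_j$ to $\Sigma$ tends to
zero in $L^\infty$. Then $\Lambda_k(D^2\Psi_j)\to0$ in measure on every
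bounded measurable set $E$ of nonregular points of $W$.
\end{lemma}

\begin{proof}
Each $T_i$ is a linear combination of minors. By the weak continuity of minors
\cite[Chapter~8]{Dacorogna} and Lemma~\ref{lem:elliptic}(i), the integrals
over $E$ of $T_k(D^2\Psi_j)$ and $T_{k+1}(D^2\Psi_j)$ tend to zero. Both
integrands are uniformly bounded. Since $T_k\ge0$ on the compact set $\Sigma$,
the first tends to zero in measure on $E$. Since $T_{k+1}\le0$ on
$\Sigma\cap\{T_k=0\}$, the positive part of the second tends to zero in
measure, and hence so does the second itself. Finally, $\Lambda_k=0$ on
$\Sigma\cap\{T_k=T_{k+1}=0\}$.
\end{proof}

We say that $W$ \emph{splits} if $\partial_eW$ is constant for some unit
vector $e$.

\begin{lemma}\label{lem:split}
If $W\in\W$ and $\det D^2W=0$ on a set of regular points of positive measure,
then $W$ splits.
\end{lemma}

\begin{proof}
By analyticity there is a ball of regular points on which $D^2W$ has constant
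rank $n-r<n$. Let $y_0$ be its center, $z_0=DW(y_0)$ and $p=k-r$. The map $DW$
sends a neighborhood of $y_0$ onto an $(n-r)$-dimensional submanifold
$\mathcal M$, on which $v=W^*$ is smooth.

Let $\mathcal N$ be the set of pairs $(z,y)$ such that $z$ is a critical point
of $v(x)-y\cdot x$ on $\mathcal M$. Denote the Hessian on $T_z\mathcal M$ at
this critical point by $\eta(z,y)+\kappa I$. The fiber of $\mathcal N$ over
$z$ is a translate of the normal space, and $\eta$ is affine on each fiber.

If $z=DW(y)\in\mathcal M$, then $(z,y)\in\mathcal N$ and
$\eta(z,y)\ge-KI$, because $v-|x|^2/2$ is convex. In that case the critical
point continues uniquely to a smooth map $z(y')$ for $y'$ near $y$. The
function
\[
 V_y(y')=y'\cdot z(y')-v(z(y'))
\]
satisfies $V_y\le W$, $V_y(y)=W(y)$ and
$D^2V_y=0_r\oplus(\eta+\kappa I)^{-1}$. By uniqueness, $V_{y_0}=W$ near $y_0$.
Hence $P_p(\eta)=0$ near $(z_0,y_0)$ in $\mathcal N$. Being a polynomial on
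each fiber, $P_p(\eta)$ vanishes on all fibers over a neighborhood of $z_0$.
Thus $T(D^2V_y)=0$ near $y$ whenever $DW(y)=z_0$.

Fix a unit normal $e$ to $\mathcal M$ at $z_0$. Put $y_t=y_0+te$ and
$\eta_t=\eta(z_0,y_t)=\eta_0+t\eta'$. Consider the open set of all $t$ for
which $y_t$ is regular, $DW(y_t)=z_0$, and $W=V_{y_t}$ near $y_t$. Let $J$ be
its component containing $0$. At a finite endpoint $t$ of $J$, continuity
gives $DW(y_t)=z_0$ and $M_t=D^2V_{y_t}(y_t)\in\Sigma$. If $\Lambda_k(M_t)>0$,
then $F(D^2V_{y_t})=0$ near $y_t$ by Lemma~\ref{lem:elliptic}(ii), and
Lemma~\ref{lem:regular}(ii) gives $t\in J$, which is absurd. So
$\Lambda_k(M_t)=0$ at a finite endpoint. This forces $\eta_t\ge0$ and $p<d$.

If both endpoints were finite, we would have $\eta_0\ge0$ and
$\sigma_p(\eta_0)=0$, and $y_0$ would not be regular. Changing the sign of $e$
if necessary, we therefore have $[0,\infty)\subset J$. Then $\eta_t\ge-KI$ for
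all $t\ge0$, so $\eta'\ge0$. Since $DP_p(\eta_0):\eta'=0$, \eqref{eq:signs}
gives $\eta'=0$. Hence $\eta_t$ is constant and $J$ has no finite endpoint.
The convex function $W$ is thus affine on a line, and so it splits.
\end{proof}

\section{A measure estimate for contact sets}\label{sec:contact}

The next lemma replaces the weak Harnack inequality. Its test functions depend
on $X$, $Y$ and $U$, which are only Lipschitz, so we realize them by deforming
the gradient graph.

\begin{lemma}\label{lem:contact}
Let $\Phi_j$ be convex functions and $\Psi_j$ subsolutions on $\R^n$,
converging locally uniformly to $\Phi$ and $\Psi$. Let $0<s_j\to0$, and
suppose that
\begin{equation}\label{eq:g}
 g(y)=\limsup_{j\to\infty,\ y'\to y}\frac{\Phi_j(y')-\Psi_j(y')}{s_j}
\end{equation}
is locally bounded above. With $X,Y,U$ attached to $\Psi$, let
\begin{equation}\label{eq:chi}
 \chi=\varphi(X)-L|Y|^2-\beta U(X)+a\cdot y,
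\end{equation}
where $\varphi$ is a quadratic polynomial, $L\ge0$, $\beta\in\R$ and
$a\in\R^n$. Suppose that
\begin{equation}\label{eq:gap}
 \max_{\overline O}(g+\chi)>
 \max\Bigl\{\max_{\partial O}(g+\chi),\ \max_{\overline O}\chi\Bigr\}
\end{equation}
for a bounded open set $O$, and that one of the following holds.
\begin{enumerate}
\item[(a)] $\Phi_j\in\W$, $L=0$, and $\varphi$ is admissible.
\item[(b)] $\Psi_j\in\W$, and $F_0(D^2\Phi_j)\le0$ almost everywhere on
$\{\Phi_j>\Psi_j\}$. In addition, either $\varphi$ is admissible, or
$\Lambda_k(D^2\Psi_j)\ge\delta>0$ almost everywhere in a fixed neighborhood of
$\overline O$ for large $j$.
\end{enumerate}
Then $\{g>0\}$ contains a set of positive measure that consists of regular
points of $\Phi$ in case (a), and of $\Psi$ in case (b).
\end{lemma}

\begin{proof}
We first deform $\Psi_j$. Write $s=s_j$, let $X,Y,U$ be attached to $\Psi_j$,
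and set
\begin{gather*}
 Y_1=(1-s\beta)Y,\qquad \tilde X=X+2sLY_1,\qquad
 \tilde Y=Y_1+sD\varphi(\tilde X),\\
 \tilde U=(1-s\beta)U(X)+sL|Y_1|^2+s\varphi(\tilde X),\qquad
 \tilde y=\tilde Y+\kappa\tilde X .
\end{gather*}
The map $y\mapsto\tilde y-y$ has Lipschitz constant $O(s)$, so
$y\mapsto\tilde y$ is bi-Lipschitz on $\R^n$. Define
\[
 \tilde\Psi_j(\tilde y)=\tilde X\cdot\tilde y-\tilde U
 -\tfrac\kappa2|\tilde X|^2-sa\cdot\tilde y .
\]
Since $d\tilde U=\tilde Y\cdot d\tilde X$, we have
$D\tilde\Psi_j(\tilde y)=\tilde X-sa$. On bounded sets,
\[
 \tilde\Psi_j(\tilde y)-\Psi_j(\tilde y)
 =Y\cdot(\tilde X-X)-(\tilde U-U(X))-sa\cdot y+O(s^2).
\]
Inserting the definitions, we find that, locally uniformly,
\begin{equation}\label{eq:expansion}
 \tilde\Psi_j=\Psi_j-s_j\chi+o(s_j).
\end{equation}

Almost everywhere, $\tilde M=D^2\tilde\Psi_j(\tilde y)$ is a smooth function
of $s$ and $M=D^2\Psi_j(y)$, and $|\tilde M-M|\le Cs$. If
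$M=(A+\kappa I)^{-1}>0$, then $\tilde M=(\tilde A+\kappa I)^{-1}>0$, where
$\tilde A$ is given by \eqref{eq:Atilde} with $Q=D^2\varphi$. By continuity
$\tilde M\ge0$ for all $0\le M\le I$. If $\varphi$ is admissible,
Lemma~\ref{lem:perturb} gives, for large $j$,
\begin{equation}\label{eq:strict}
 \Lambda_k(M)\le\delta_0\quad\Longrightarrow\quad F_*(\tilde M)\ge\delta_0s,
\end{equation}
where $F_*=F$ in case (a) and $F_*=F_0$ in case (b). For singular $M$ this
follows by approximation, replacing $\Lambda_i(M)$ by
$\min\{\Lambda_i(M),t\}+\varepsilon$ with $t$ large.

Now put $h_j=(\Phi_j-\tilde\Psi_j)/s_j$, a semiconvex function. Choose
$\gamma>0$ so that the two sides of \eqref{eq:gap} differ by more than
$4\gamma$. By \eqref{eq:expansion}, along a subsequence
\[
 \max_{\overline O}h_j\ge
 \max\Bigl\{\max_{\partial O}h_j,\ \max_{\overline O}\chi\Bigr\}+3\gamma .
\]
Let $E_j$ be the set given by Lemma~\ref{lem:abp}. For large $j$ we have
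$\Phi_j-\Psi_j\ge\gamma s_j$ on $E_j$. At almost every point $\tilde y\in E_j$,
the matrix $M'=D^2\Phi_j(\tilde y)$ satisfies
\[
 0\le M'\le\tilde M\le M+Cs_jI,\qquad
 F_*(\tilde M)\le F_*(M')\le0\le F_*(M).
\]
By \eqref{eq:strict}, or by the last alternative in (b), $\Lambda_k(M)\ge c>0$.
Lemma~\ref{lem:compare}, applied to $F_*$, gives $|M-M'|\le Cs_j$. Hence
$|D^2h_j|\le C$ almost everywhere on $E_j$, and Lemma~\ref{lem:abp} yields
$|E_j|\ge c'>0$.

For large $j$, both $\Lambda_k(M')$ and $\Lambda_k(\tilde M)$ are at least
$c/2$ almost everywhere on $E_j$. Apply Lemma~\ref{lem:measure} to $\Phi_j$ in
case (a) and to $\tilde\Psi_j$ in case (b). It shows that the nonregular points
of the limit meet $E_j$ in a set whose measure tends to zero. So the regular
points that lie in infinitely many $E_j$ have measure at least $c'$, and
$g\ge\gamma$ at each of them.
\end{proof}

\section{Reduction to the homogeneous equation}\label{sec:reduction}

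A \emph{blow-down} of $W_0\in\W$ is a locally uniform limit of
$R_j^{-2}W_0(R_j\,\cdot)$ with $R_j\to\infty$. The blow-downs form a nonempty
compact set $\mathcal B\subset\W$, invariant under quadratic rescaling. In
particular, $\mathcal B$ contains the blow-downs of its elements. Each
$W\in\mathcal B$ satisfies $0\le W\le|y|^2/2$.

We shall choose radii as follows. Let $m(R)$ be continuous, nondecreasing,
eventually positive, and $o(R^\alpha)$. Maximizing $m(R)/R^\alpha$ on
$[j,\infty)$ gives $R_j\to\infty$ with
\begin{equation}\label{eq:peaks}
 m(tR_j)\le(1+t)^\alpha m(R_j)\qquad\text{for all }t\ge0 .
\end{equation}

\begin{lemma}\label{lem:barrier}
Suppose that no element of $\mathcal B$ splits or is quadratic. Then there are
$W\in\mathcal B$ and an upper semicontinuous function $G$ with
$0\le G\le C(1+|x|)^{3/2}$ such that $Z=\{G>0\}$ has the following properties.
\begin{enumerate}
\item[(i)] $Z$ is a nonempty subset of $DW(\R^n)$, and $DW(y)\notin Z$ if $y$
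is regular and $D^2W(y)>0$.
\item[(ii)] No admissible quadratic polynomial touches $U-G$ from below at a
point of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) it is enough to exclude strict local contact, since $\Gamma_k^n$ is
open.

\medskip\noindent\textit{Case 1: every $W\in\mathcal B$ has a finite Legendre
transform.}
Each $W\in\mathcal B$ is superlinear, so $W>2R$ on some sphere $\partial B_R$.
This is an open condition, and it implies $W^*\le R$ on $B_1$. By compactness
and scaling,
\begin{equation}\label{eq:growth}
 0\le W^*(x)\le C|x|^2,\qquad |y|\le C|DW(y)|
 \qquad\text{for all }W\in\mathcal B .
\end{equation}
The corresponding $U$ is semiconvex, with $D^2U\in\partial\Theta$ almost
everywhere, and the singular part of its distributional Hessian is
nonnegative. Since $\Theta$ is convex, every mollification of $U$ has Hessian
in $\Theta$.

Let $\zeta$ be a smooth radial probability density that is positive exactly on
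$B_1$. Then $\zeta$ minus the Dirac mass equals $\Delta\omega$, where
$\omega\ge0$ is radial, integrable, and positive exactly on $B_1$. Put
$b=\int\omega$. With $\zeta_r=r^{-n}\zeta(\cdot/r)$, and $\omega_r$ defined in
the same way,
\begin{equation}\label{eq:mean}
 U*\zeta_r-U=r^2\omega_r*\Delta U\ge0 .
\end{equation}

Fix $\hat W\in\mathcal B$, with $\hat U$ as in \eqref{eq:XYU}. The function
$\hat\Psi=(\hat U*\zeta+\kappa|x|^2/2)^*$ is a subsolution, and
\begin{equation}\label{eq:difference}
 0\le\hat W(y)-\hat\Psi(y)\le(\hat U*\zeta-\hat U)(D\hat W(y))\le C(1+|y|).
\end{equation}
Let $m(R)=\max_{\overline B_R}(\hat W-\hat\Psi)$ and
$m_\infty=\lim_{R\to\infty}m(R)$. If $m_\infty=\infty$, choose $R_j$ as in
\eqref{eq:peaks} with $\alpha=3/2$, and put $t_j=m(R_j)/2$. Otherwise put
$R_j=j$ and $t_j=m_\infty-m(j)+1/j$. In both cases
$b_j=m(R_j)-t_j\to m_\infty$. Define
\[
 \Phi_j=R_j^{-2}\hat W(R_j\,\cdot),\qquad
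 \Psi_j=R_j^{-2}\bigl(\hat\Psi(R_j\,\cdot)+b_j\bigr),\qquad s_j=t_j/R_j^2\to0 .
\]
Along a subsequence, $\Phi_j$ and $\Psi_j$ converge to the same
$W\in\mathcal B$. The function $g$ in \eqref{eq:g} satisfies
$\max_{\overline B_1}g\ge1$ and $g\le2(1+|y|)^{3/2}$. Set
\[
 G(x)=\max\{g(y)^+:DW(y)=x\}.
\]
By \eqref{eq:growth}, $G$ is upper semicontinuous and has the required growth,
and $Z\ne\emptyset$.

To prove (i), suppose that $y$ is regular, $D^2W(y)>0$, and $x=DW(y)\in Z$.
By convexity $y$ is the only preimage of $x$, so $g(y)>0$. Let
$U_j=R_j^{-2}\hat U(R_j\,\cdot)$. By Lemma~\ref{lem:regular}, $U_j\to U$ in
$C^2$ near $x$. By \eqref{eq:mean} and \eqref{eq:difference}, along a
subsequence there are $x_j\to x$ with
$(\omega_{1/R_j}*\Delta U_j)(x_j)\ge b_j$. Hence
$m_\infty\le b\Delta U(x)<\infty$. On the other hand,
$\hat\Psi\ge\hat W-m_\infty$ gives $\hat U*\zeta-\hat U\le m_\infty$, that is,
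$\omega_{1/R_j}*\Delta U_j\le m_\infty$. Therefore
\[
 b\Delta U\le m_\infty\quad\text{in the sense of distributions on }\R^n,
 \qquad b\Delta U(x)=m_\infty .
\]
Near $D^2U(x)$ the concave function $f$ is smooth, with $Df>0$. So near $x$ the
functions $\Delta U$ and $U*\zeta_r-U$, for every $r>0$, are smooth
subsolutions of the elliptic operator $Df(D^2U):D^2$. By the strong maximum
principle, $b\Delta U=m_\infty$ near $x$. If this identity holds in $B_r(x)$,
then by \eqref{eq:mean} the function $U*\zeta_r-U$ attains its maximum
$r^2m_\infty$ at $x$. It is then constant near $x$, and the identity holds in
a larger ball. Thus $\Delta U$ is constant on $\R^n$. By \eqref{eq:growth},
$U$ and $W$ are quadratic, contrary to our assumption.

To prove (ii), let an admissible quadratic $\varphi$ touch $U-G$ strictly from
below at $x_0\in Z$. Take $\chi=\varphi(X)-U(X)$ and
$O=\{y:|X-x_0|<\varepsilon\}$, which is bounded by \eqref{eq:growth}. For small
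$\varepsilon$ we have $\max_{\overline O}(g+\chi)=0$, $g+\chi<0$ on
$\partial O$, and $\chi<0$ on $\overline O$. Lemma~\ref{lem:contact}(a) gives a
set of regular points of positive measure on which $g>0$. By (i),
$\det D^2W=0$ on this set. So $W$ splits by Lemma~\ref{lem:split}, a
contradiction.

\medskip\noindent\textit{Case 2: the Legendre transform of some element of
$\mathcal B$ takes the value $+\infty$.}
Consider all pairs $W\in\mathcal B$, $V\in\W$ with $0\le V\le W$. Choose one
for which the space of directions $e$ with $\partial_eV\equiv0$ has the largest
dimension $r$, and identify its orthogonal complement with $\R^{n-r}$. By
Lemma~\ref{lem:extend}, $r<k$ and $\Phi=V|_{\R^{n-r}}\in\W_{n-r,k-r}$.

We claim that $\Phi^*$ is finite on $\R^{n-r}$. Otherwise its domain lies in a
half-space, so $\partial_eV\ge-C$ for a unit vector $e\in\R^{n-r}$. After
blowing down both functions we have $\partial_eV\ge0$. As $t\to\infty$,
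$V(\cdot-te)$ decreases to an element of $\W$ that lies between $0$ and $W$ and
is also invariant along $e$. This contradicts the choice of $r$. The same
argument, applied to a pair $(W,W)$ with $W^*$ not finite, shows that $r\ge1$.

The restriction $\Psi=W|_{\R^{n-r}}$ is a subsolution of order $k-r$. Indeed,
let $M''$ be the restriction of $M\in\Sigma$ to $\R^{n-r}$. By interlacing, the
ordered eigenvalues of $0_r\oplus M''$ do not exceed those of $M$, so
$F(0_r\oplus M'')\ge0$. By Fubini's theorem, the restriction of $W$ to almost
every parallel plane is a subsolution, and we pass to the limit.

Let $\mathcal Z=\{y\in\R^{n-r}:V(y)=W(y)\}$. It contains $0$, and
$DW=DV=D\Psi$ on it. No point of $\mathcal Z$ is regular for $V$ or for $W$.
For otherwise Lemma~\ref{lem:regular}(ii) would give $W=V$ near that point in
$\R^n$, and $W$ would split by Lemma~\ref{lem:split}. Put $Z=DW(\mathcal Z)$
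and let $G$ be the characteristic function of $Z$. Since $\Phi^*$ is finite,
$D\Phi$ is proper and $Z$ is closed. So $G$ is upper semicontinuous. If
$D^2W(y)>0$, then $y$ is the only preimage of $DW(y)$, and (i) follows.

Let an admissible quadratic $\varphi$ touch $U-G$ strictly from below at
$x_0\in Z$. By Lemma~\ref{lem:cone}(ii), its restriction to $\R^{n-r}$ is
admissible for the order $k-r$. We apply Lemma~\ref{lem:contact}(a) in
$\R^{n-r}$ with $\Phi_j=\Phi$, $\Psi_j=\Psi-1/j$ and $s_j=1/j$. Then $g=1$ on
$\mathcal Z$ and $g=-\infty$ elsewhere. On $\mathcal Z$, the function
$\chi=\varphi(X)-U(X)$ has the same values whether it is formed from $\Psi$ or
from $W$. It equals $-1$ on the compact set $\{y\in\mathcal Z:DW(y)=x_0\}$ and
is smaller at the other nearby points of $\mathcal Z$. So \eqref{eq:gap} holds
for a small neighborhood $O$ of this compact set. We conclude that $\mathcal Z$
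contains a regular point of $\Phi$, and hence of $V$. This contradiction proves
(ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix an admissible quadratic form $q$ and $\delta>0$. For $W\in\W$ define the
open set
\[
 \Omega(W)=\bigl\{y:\ q(X)>0,\quad|U(X)|+|X||Y|<\delta|X|^2\bigr\},
\]
and consider the condition
\begin{equation}\label{eq:N}
 \Lambda_k(D^2W)\ge\delta\qquad\text{almost everywhere in }\Omega(W).
\end{equation}

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(i)] Let $W_j\to W$ in $\W$, and suppose that for every $R$ the measure
of $\{y\in\Omega(W_j)\cap B_R:\Lambda_k(D^2W_j)<\delta\}$ tends to zero. Then
$W$ satisfies \eqref{eq:N}. In particular, \eqref{eq:N} passes to blow-downs.
\item[(ii)] If $W_0\in\W$ has a quadratic blow-down satisfying \eqref{eq:N},
then $W_0$ is quadratic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A compact subset of $\Omega(W)$ lies in $\Omega(W_j)$ for large $j$. By
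Lemma~\ref{lem:measure}, almost every point of $\Omega(W)$ is regular, and
Lemma~\ref{lem:regular}(i) gives \eqref{eq:N}. The last assertion holds because
\eqref{eq:N} is invariant under quadratic rescaling.

(ii) Let $W=y\cdot My/2$ be the limit of $W_j=R_j^{-2}W_0(R_j\,\cdot)$. Suppose
$\Lambda_k(M)=0$. Then $M=\kappa^{-1}I$ on a subspace of dimension $n-k+1$, on
which $X=y/\kappa$, $Y=0$ and $U(X)=0$. By Lemma~\ref{lem:cone}(ii), $q$ is
positive somewhere on this subspace. So $\Omega(W)\neq\emptyset$, contrary to
\eqref{eq:N}. Hence $0$ is a regular point of $W$, and $W_j\to W$ in $C^2$ near
$0$. For every $y$ we get $D^2W_0(y)=D^2W_j(y/R_j)\to M$.
\end{proof}

\begin{proposition}\label{prop:dual}
Every $W_0\in\W_{n,k}$ that satisfies \eqref{eq:N} is quadratic.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $n$, $q$ and $\delta$. Suppose that $W_0$ is
not quadratic. By Lemma~\ref{lem:N}, all its blow-downs satisfy \eqref{eq:N}
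and none is quadratic.

No blow-down $W$ splits. Indeed, since $DW(0)=0$, a splitting means
$\partial_eW\equiv0$. Lemma~\ref{lem:extend} then gives $k\ge2$ and
$W|_{e^\perp}\in\W_{n-1,k-1}$. This restriction satisfies \eqref{eq:N} for the
form $q|_{e^\perp}$, which is admissible for the order $k-1$. By induction $W$
would be quadratic.

Let $W$, $G$ and $Z$ be given by Lemma~\ref{lem:barrier}, and define the convex
function
\[
 \hat\Phi(y)=\max_x\{x\cdot y-W^*(x)+G(x)\}.
\]
Then $\hat\Phi\ge W$, with strict inequality where $DW\in Z$. Since
$W^*-|x|^2/2$ is convex, a maximizer $x$ satisfies
$0\le\hat\Phi(y)-W(y)\le G(x)-|x-DW(y)|^2/2$. By the growth bound for $G$,
\begin{equation}\label{eq:Phi}
 \hat\Phi(y)-W(y)+|x-DW(y)|^2\le C(1+|y|)^{3/2},
\end{equation}
and $x\in Z$ whenever $\hat\Phi(y)>W(y)$.

Suppose that $\hat\Phi$ is twice differentiable at such a point $y$, so that
$x=D\hat\Phi(y)$, and let $N>D^2\hat\Phi(y)$. In the inequality
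$(W^*-G)(x+\xi)\ge(x+\xi)\cdot y'-\hat\Phi(y')$ take $y'=y+N^{-1}\xi$. For
small $\xi$ this gives
\[
 (W^*-G)(x+\xi)\ge(W^*-G)(x)+y\cdot\xi+\tfrac12\xi\cdot N^{-1}\xi .
\]
By Lemma~\ref{lem:barrier}(ii), $N^{-1}-\kappa I\notin\Gamma_k^n$, that is,
$F_0(N)\le0$. Therefore
\[
 F_0(D^2\hat\Phi)\le0\qquad\text{almost everywhere on }\{\hat\Phi>W\}.
\]

Let $m(R)=\max_{\overline B_R}(\hat\Phi-W)$, choose $R_j$ as in
\eqref{eq:peaks} with $\alpha=7/4$, and put
\[
 \Phi_j=R_j^{-2}\hat\Phi(R_j\,\cdot),\qquad
 \Psi_j=R_j^{-2}W(R_j\,\cdot),\qquad s_j=m(R_j)/R_j^2\to0 .
\]
Along a subsequence, $\Phi_j$ and $\Psi_j$ converge to the same blow-down
$\Psi$ of $W_0$. The function $g$ in \eqref{eq:g} satisfies
$\max_{\overline B_1}g\ge1$ and $g\le(1+|y|)^{7/4}$. From now on $X,Y,U$ are
attached to $\Psi$, and a subscript $0$ denotes the value at a point $y_0$.
Note that $|X-X_0|^2+|Y-Y_0|^2$ is comparable to $|y-y_0|^2$. We claim that
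Lemma~\ref{lem:contact}(b) applies for a suitable $\chi$ and $O$.

Suppose first that $g(y_0)>0$ at some $y_0\in\Omega(\Psi)$. Take a ball
$O\Subset\Omega(\Psi)$ centered at $y_0$, and
$\chi=-L(|X-X_0|^2+|Y-Y_0|^2)$ with $L$ large. This has the form
\eqref{eq:chi}, because $Y=y-\kappa X$, and it satisfies \eqref{eq:gap}. The
last alternative in (b) holds by \eqref{eq:N}.

Suppose instead that $g\le0$ in $\Omega(\Psi)$. Put
\[
 S=U(X)-X\cdot Y,\qquad \chi_1=q(X)-L_1(1+|Y|^2+S^2).
\]
Where $\chi_1\ge0$ we have $q(X)>0$ and $|Y|^2+|S|\le C|X|^2/L_1$. So for large
$L_1$ the set $\{\chi_1\ge0\}$ lies in $\Omega(\Psi)$, and $\chi_1<0$ on
$\{g>0\}$. Choose $\theta>0$ such that $q-3\theta|x|^2$ is admissible, and let
$\chi_2=\chi_1-\theta(|X|^2+|Y|^2)$. Then $\chi_2<-c|y|^2$ on $\{g>0\}$. As $g$
is upper semicontinuous and subquadratic, for small $\varepsilon>0$ the
function $g+\varepsilon\chi_2$ attains a positive maximum over $\{g>0\}$ at
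some $y_0$. Since $\chi_2(y_0)<0$, this is a local maximum in $\R^n$.

We have $dS=-X\cdot dY$, so $S-S_0=-X_0\cdot(Y-Y_0)+O(|y-y_0|^2)$. Also,
$X\cdot Y$ differs from $(X-X_0)\cdot(Y-Y_0)$ by an affine function of $(X,Y)$.
Writing $S^2=2S_0S-S_0^2+(S-S_0)^2$, we obtain near $y_0$
\[
 L_1S^2\le2L_1S_0U(X)+\ell(X,Y)+\theta|X-X_0|^2+C|Y-Y_0|^2,
\]
with $\ell$ affine and with equality at $y_0$. Hence there is a function $\chi$
of the form \eqref{eq:chi}, with
$D^2\varphi=\varepsilon(D^2q-6\theta I)\in\Gamma_k^n$, such that
\[
 \chi\le\varepsilon\chi_2-\varepsilon\theta\bigl(|X-X_0|^2+|Y-Y_0|^2\bigr)
 \quad\text{near }y_0,\qquad \chi(y_0)=\varepsilon\chi_2(y_0).
\]
Then \eqref{eq:gap} holds on a small ball about $y_0$. This proves the claim.

By Lemma~\ref{lem:contact}, $g>0$ on a set of regular points of $\Psi$ of
positive measure. Since $\Psi$ does not split, Lemma~\ref{lem:split} shows that
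$D^2\Psi(y)>0$ at one of these points. Along a subsequence there are $y_j\to y$
with $\hat\Phi(R_jy_j)>W(R_jy_j)$. The corresponding maximizers $x_j$ lie in
$Z$, and $x_j/R_j\to D\Psi(y)$ by \eqref{eq:Phi}. But $\Psi_j\to\Psi$ in $C^2$
near $y$. So for large $j$ we have $x_j/R_j=D\Psi_j(y_j')$, where $y_j'$ is a
regular point of $\Psi_j$ and $D^2\Psi_j(y_j')>0$. This contradicts
Lemma~\ref{lem:barrier}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u$ is quadratic, then $\lambda_k(D^2u)$ is a positive constant, and
$\mathcal E(q,\delta)$ is empty for small $\delta$.

Conversely, let $\mathcal V(R)$ be the integral in \eqref{eq:density}, and let
$r_j\to\infty$ satisfy $\mathcal V(r_j)/r_j^n\to0$. Choose $R_j\to\infty$ with
$R_j/r_j\to0$ and $\mathcal V(r_j)/R_j^n\to0$. Let $w=(u+\kappa|x|^2/2)^*$.
Along a subsequence, $w_j=R_j^{-2}w(R_j\,\cdot)$ converges to some $W\in\W$.
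The Jacobian of $x\mapsto Du+\kappa x$ is at most
$C\sqrt{\det(I+(D^2u)^2)}$. So for fixed $R$ and large $j$,
\[
 \bigl|\{y\in\Omega(w_j)\cap B_R:\Lambda_k(D^2w_j)<\delta\}\bigr|
 \le C\,\mathcal V(r_j)/R_j^n\longrightarrow0 .
\]
By Lemma~\ref{lem:N}(i), $W$ satisfies \eqref{eq:N}, and by
Proposition~\ref{prop:dual} it is quadratic. Lemma~\ref{lem:N}(ii) shows that
$w$, and hence $u$, is quadratic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) If $k-l=1$, Lemma~\ref{lem:cone}(iii) gives $\lambda_k\ge c\rho_k=c$, so
$\mathcal E(q,\delta)$ is empty for small $\delta$. If $k-l=2$, then, as
observed in \cite{QY,QYZZ}, the function $u(x)+t^2/2$ satisfies
\eqref{eq:main} in $\R^{n+1}$ with $l=k-1$.

(ii) Choose $\varepsilon>0$ such that $q'=q-\varepsilon|x|^2$ is admissible,
and let $0<\delta'<\min\{1,\delta,\varepsilon/4\}$. On
$\mathcal E(q',\delta')$ we have
\[
 \varepsilon|x|^2-C\le|u|+|Du|^2\le2\delta'|x|^2 .
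\]
So this set is bounded, and \eqref{eq:density} holds. The last two conditions
in the corollary are special cases of (ii), because $x_1^2+\dots+x_k^2$ is
admissible.
\end{proof}

\end{document}
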